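\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\OO{{\cal O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{On Poincar\'e series of wild quotients of the plane
with the same resolution graph
\footnote{Math. Subject Class. 14B05, 14J17, 13A50, 16W70.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a quotient of the complex plane by a finite group, the Poincar\'e series
of the divisorial filtrations are determined by the resolution graph. We show
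that this fails in every positive characteristic $p$. For each non-cyclic
elementary abelian $p$-group we construct arbitrarily many actions on the
formal plane, free outside the origin, whose quotients have one and the same
resolution graph, but pairwise different Poincar\'e series and geometric
genera. The quotients are hypersurface singularities and the graph is that of
a Brieskorn homology sphere. Thus the characteristic $p$ analogue of the
Casson invariant conjecture fails already for hypersurfaces with a star-shaped
graph.
\end{abstract}

\section*{Introduction}

The Poincar\'e series of a plane curve singularity is given by a product of
A'Campo type over the components of an embedded resolution and so coincides
with the Alexander polynomial \cite{CDG1}. Campillo, Delgado and Gusein-Zade
found formulae of the same kind for the divisorial filtrations on rational
surface singularities \cite{CDG2} and for functions on $(\C^2,0)$ equivariant
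under a finite group $G$ \cite{CDG3}. In particular the Poincar\'e series of a
quotient singularity $\C^2/G$ can be read from its resolution graph.

These results belong to a general problem: for which normal surface
singularities does the graph determine the Poincar\'e series, the geometric
genus $p_g$ and the multiplicity (see \cite{N})? Some restrictions are needed.
There are complex hypersurface singularities with equal graphs and different
$p_g$ whose links have a positive first Betti number (see \cite{NS}). There are
also such pairs with an integral homology sphere link if the analytic type is
not restricted \cite{LMN}. The most favourable case is that of a hypersurface
whose exceptional divisor is a tree of rational curves with a unimodular
intersection matrix. Here the Casson invariant conjecture of Neumann and Wahl
\cite{NW}, proved for singularities of splice type in \cite{NO}, predicts that
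the graph determines $p_g$. A conjecture of Mendris and N\'emethi \cite{MN}
predicts the same for the multiplicity.

Here we consider the situation of \cite{CDG3} when the characteristic of the
ground field divides the order of the group. We show that the graph then
determines none of the three invariants, even if the group is fixed, the
quotient is a hypersurface, and the graph is unimodular and star-shaped with
three legs. The number of values of $p_g$ on one graph is unbounded, also
among quotients of a fixed multiplicity (Theorem~\ref{th1}). The formula for
the filtration defined by an invariant curve fails as well
(Theorem~\ref{th2}).

These results concern positive characteristic only. We do not settle whether a
rational homology sphere link determines the geometric genus of a {\em complex}
hypersurface singularity. The remark in Section~\ref{sec2} explains why the
construction has no complex counterpart.

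The actions used below extend to the groups $(\Z/p)^r$ the normal form of
Artin \cite{A} and the moderately ramified actions of $\Z/p$ of Lorenzini and
Schr\"oer \cite{LS1}. The latter authors showed that certain Brieskorn
singularities are quotients by $\Z/p$ \cite{LS2}. The additional ingredient
here is a Frobenius twist in the action on one of the coordinates. It produces
exceptional curves similar to the non-rectifiable lines of Segre and Nagata
\cite{Na}. The use of rational cuspidal curves as exceptional curves follows
\cite{LMN}.

\section{Divisorial filtrations on invariant functions}\label{sec1}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let a
finite $p$-group $G$ act on the $k$-algebra $\OO=k[[u,v]]$. The action is {\em
free outside the origin} if the ideal $(\gamma u-u,\,\gamma v-v)$ has finite
colength for each $\gamma\ne1$. The group $G$ has no non-trivial 1-dimensional
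representations over $k$. Therefore the equivariant functions in the sense of
\cite{CDG3} are just the invariant ones, i.e.\ the functions on the normal
surface singularity $X={\rm Spec}\,\OO^G$.

Let $E_\sigma$ be the components of the exceptional divisor of a good
resolution of $X$ and let $v_\sigma$ be the corresponding valuations. The
geometric genus $p_g(X)$ is the dimension of $H^1$ of the structure sheaf of
the resolution. Put $J_\sigma(i)=\{\psi\in\OO^G: v_\sigma(\psi)\ge i\}$ and
$(m_{\sigma\tau})=-(E_\sigma\circ E_\tau)^{-1}$. Let
${\stackrel{\bullet}{E}}_\tau$ be $E_\tau$ without its intersection points
with the other components.

\begin{definition}
The {\em Poincar\'e series} of the component $E_\sigma$ is
$$
P_\sigma(t)=\sum_{i\ge0}\dim\big(J_\sigma(i)/J_\sigma(i+1)\big)\,t^i\,.
$$
If the intersection matrix is unimodular, the {\em A'Campo product} of this
component is
$$
Z_\sigma(t)=\prod_\tau
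\left(1-t^{m_{\sigma\tau}}\right)^{-\chi({\stackrel{\bullet}{E}}_\tau)}\,.
$$
\end{definition}

The series $Z_\sigma$ is the value of $P_\sigma$ suggested by the formulae of
\cite{CDG2}, \cite{CDG3}. It is enough to consider one valuation at a time: if
the series $P_\sigma$ of two singularities differ, so do the Hilbert functions
of their multi-index divisorial filtrations.

Let us fix integers $r\ge2$ and $m\ge1$ and put
$$
q=p^r,\quad d=p^{r-1},\quad N=\frac{q-1}{p-1},\quad b=qm+1,\quad B=(b-1)N+1\,.
$$
One has $B>b>q>p$, both $b$ and $B$ are prime to $p$, and the semigroups
$\langle q,b\rangle$ and $\langle p,B\rangle$ have the same number of gaps
$$
g=\frac{(q-1)(b-1)}2=\frac{(p-1)(B-1)}2\,.
$$
For coprime $a$ and $c$ let $s(a,c)$ be the sum of the gaps of the semigroup
$\langle a,c\rangle$. By \cite{BS} it is equal to
$(a-1)(c-1)(2ac-a-c-1)/12$. This gives
\begin{equation}\label{eq1}
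s(p,B)-s(q,b)=\frac{g\,(p+B-q-b)}6=\frac{g\,(N-1)(b-p)}6>0\,.
\end{equation}

For $n\ge1$ we define a tree $\Gamma_n$ of rational curves. Take the graph of
the minimal embedded resolution of a plane branch with the semigroup
$\langle p,B\rangle$. To its $(-1)$-vertex attach, in place of the arrow, a
chain $C_n,C_{n-1},\ldots,C_1$ with the self-intersection numbers
$-(pB+1),-2,\ldots,-2$ (see Figure~\ref{fig1} in Section~\ref{sec5}).
Contracting the resolution of the branch leaves the chain $-1,-2,\ldots,-2$.
So $\Gamma_n$ is unimodular. Its three legs have the determinants $p$, $B$ and
$npB+1$. It is the graph of the Brieskorn homology sphere $\Sigma(p,B,npB+1)$.

\begin{theorem}\label{th1}
Let $G=(\Z/p)^r$. For every decomposition $n=j+dh$ with integers $j,h\ge0$
there is an action of $G$ on $k[[u,v]]$, free outside the origin, whose
quotient $X_j$ has the following properties.
\begin{enumerate}
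\item $X_j$ is a hypersurface singularity. Its multiplicity is $p$ for $j=0$
and $q$ for $j\ge1$.
\item The graph of the minimal good resolution of $X_j$ is $\Gamma_n$.
\item $p_g(X_j)=(n-j)\,s(p,B)+j\,s(q,b)$.
\item With $\mu=pn+j(b-p)$ one has
$$
P_{C_n}(t)\equiv\frac{1+t^{\mu}}{(1-t)(1-t^{qn})}\pmod{t^{2\mu}}\,,
$$
whereas
$$
Z_{C_n}(t)=\frac{1-t^{npB}}{(1-t)(1-t^{np})(1-t^{nB})}\,.
$$
\end{enumerate}
Thus these $\lfloor n/d\rfloor+1$ singularities have pairwise different
geometric genera and Poincar\'e series, and $P_{C_n}\ne Z_{C_n}$ for $j\ge1$.
\end{theorem}

The proof is given in Section~\ref{sec4}. The surface $X_j$ is resolved by $n$
weighted blow-ups, $j$ of them with the weights $(q,b,1)$ and the others with
the weights $(p,B,1)$. The graph does not distinguish between the two kinds of
blow-ups, but the filtration does.

\section{Weighted blow-ups with one point at infinity}\label{sec2}

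Let $a,c\ge2$ be coprime.

\begin{definition}
A series $f\in k[[x,y,z]]$ is {\em of type} $(a,c)$ if
$$
f'(\xi,\eta,z):=z^{-ac}f(z^a\xi,z^c\eta,z)
$$
contains no negative powers of $z$ and the polynomial
$\varphi=f'(\xi,\eta,0)$ is the sum of $\eta^a\pm\xi^c$ and of a linear
combination of monomials $\xi^i\eta^{i'}$ with $ai+ci'<ac$.
\end{definition}

Let $\widetilde X$ be the strict transform of $X=\{f=0\}$ under the blow-up
with the weights $(a,c,1)$ and let $C\subset\widetilde X$ be the exceptional
curve.

\begin{lemma}\label{lem1}
Let $f$ be of type $(a,c)$.
\begin{enumerate}
\item The curve $C$ is integral, has the arithmetic genus $(a-1)(c-1)/2$, and
consists of the affine curve $\{\varphi=0\}$ and one point $\infty$. Along the
affine curve, $\widetilde X$ is given by $f'=0$ and $C$ is given by $z=0$. At
the point $\infty$ the surface $\widetilde X$ is smooth and has local
coordinates $\tau,\zeta$ with $C=\{\tau=0\}$, $z=\tau\zeta$. In particular
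$\widetilde X$ can be singular only at singular points of $C$.
\item If $\widetilde X$ is normal, then $X$ is normal and
$$
p_g(X)=s(a,c)+\sum_{o\in C}p_g(\widetilde X,o)\,,\qquad
P_C(t)=\frac{1-t^{ac}}{(1-t)(1-t^a)(1-t^c)}\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The $z$-chart of the blow-up is smooth and has the coordinates $\xi,\eta,z$.
The only point of $C$ outside it is given by $z=y^a\pm x^c=0$ in the weighted
projective plane. Choose integers $i,i'$ with $ai+ci'=1$. Near this point the
blow-up is smooth, with the coordinates $\tau=x^iy^{i'}$, $\zeta=z/\tau$ and
the unit $\omega=y^a/x^c$. Indeed $x=\tau^a\omega^{-i'}$ and
$y=\tau^c\omega^i$. The equation $f/x^c$ of $\widetilde X$ is congruent to
$\omega\pm1$ modulo $(\tau,\zeta)$. This gives the description of the point
$\infty$. Each component of $C$ meets the line $z=0$ and so passes through the
smooth point $\infty$. Hence $C$ is integral.

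The ideal sheaf $I$ of $C$ is invertible and ample over $X$, and
$I^l/I^{l+1}\cong\OO_C(l\infty)$. The monomials $\xi^i\eta^{i'}$ with $i'<a$
form a basis of $k[\xi,\eta]/(\varphi)$. Their pole orders $ai+ci'$ at
$\infty$ are distinct. Therefore those with $ai+ci'\le l$ form a basis of
$H^0(\OO_C(l\infty))$. By the Riemann--Roch theorem the arithmetic genus of
$C$ is the number of gaps of $\langle a,c\rangle$, and $h^1(\OO_C(l\infty))$
is the number of gaps greater than $l$.

If $\widetilde X$ is normal, the hypersurface $X$ is regular outside the
origin and so is normal. The basic monomials lift to the functions
$x^iy^{i'}z^{l-ai-ci'}$. Hence the map $H^0(I^l)\to H^0(\OO_C(l\infty))$ is
onto. This gives the formula for $P_C$ and the exact sequences
$$
0\to H^1(I^{l+1})\to H^1(I^l)\to H^1(\OO_C(l\infty))\to0\,.
$$
Since $H^1(I^l)=0$ for large $l$, one gets
$h^1(\OO_{\widetilde X})=\sum_{l\ge0}h^1(\OO_C(l\infty))=s(a,c)$. The Leray
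spectral sequence for a resolution of $\widetilde X$ gives the formula for
$p_g$.
\end{proof}

\begin{lemma}\label{lem2}
The curve $\eta^q+\xi^b+\xi^p=0$ is rational and is smooth outside the origin.
At the origin it has one branch. This branch has the same semigroup and the
same embedded resolution graph as $\eta^p+\xi^B=0$.
\end{lemma}

\begin{proof}
The partial derivative with respect to $\xi$ is $\xi^{b-1}$. So the origin is
the only singular point. The parametrization
$$
\xi=s^q,\qquad \eta=-s^p-s^b
$$
is bijective. It is birational, since $k(s)$ is purely inseparable over
$k(\xi)$ and $d\eta\ne0$. The function $\eta$ has the order $p$ at $s=0$. As
long as the order of $\xi$ is divisible by $p$, it can be increased by
subtracting a multiple of a power of $\eta$. This process stops. Otherwise one
would have $\xi\in k[[\eta]]$, while the normalization of the branch is
$k[[s]]$. We get local coordinates of coprime orders $p$ and $B'$. The
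semigroup of the branch is then $\langle p,B'\rangle$, and its resolution
follows the Euclidean algorithm for $(p,B')$.

The completion of the curve from Lemma~\ref{lem1} is rational, has the
arithmetic genus $g$, and has no other singular points. Therefore
$(p-1)(B'-1)/2=g$, i.e.\ $B'=B$.
\end{proof}

\begin{remark}
The curve of Lemma~\ref{lem2} is homeomorphic to the affine line. It has the
semigroup $\langle q,b\rangle$ at infinity and a different semigroup at its
cusp. Over $\C$ this is impossible. By the theorem of Lin and Zaidenberg
\cite{LZ}, an automorphism of $\C^2$ takes a singular irreducible simply
connected curve to a curve $\eta^a=\xi^c$.
\end{remark}

\section{A family of actions on the plane}\label{sec3}

We identify $G$ with the additive group of the field $\F_q\subset k$. Let
$e,\kappa,\ell\ge0$ be integers with $e+\kappa\ge1$ and let
$\Lambda=k[[x,z]]$. For $\theta\in\F_q$ put
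$$
\lambda_\theta=\theta\,z^ex^m+\theta^p\,z^{\ell+pe+(p-1)\kappa}\,.
$$
The map $\theta\mapsto\lambda_\theta$ is additive and injective, and takes
values in the maximal ideal of $\Lambda$. Let $\OO=\OO_{e,\kappa,\ell}$ be the
quotient of $\Lambda[u,v]$ by the relations
\begin{equation}\label{eq2}
x=u^q-z^{(e+\kappa)(q-1)}u\,,\qquad
z=\prod_{\theta\in\F_q}(v+\lambda_\theta)\,.
\end{equation}
This ring is free of rank $q^2$ over $\Lambda$ and
$\OO/(x,z)=k[u,v]/(u^q,v^q)$. So it is a complete local ring of dimension two.
By (\ref{eq2}) its maximal ideal is generated by $u$ and $v$. Hence
$\OO=k[[u,v]]$.

The group $\F_q\times\F_q$ acts faithfully on the $\Lambda$-algebra $\OO$ by
$$
(\theta,\theta'):\quad u\mapsto u+\theta z^{e+\kappa},\qquad
v\mapsto v+\lambda_{\theta'}\,.
$$
Its order is $q^2$, so it is the Galois group of the extension of the fields
of fractions. We let $G$ act as the diagonal subgroup. If $e=0$, this action
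is free outside the origin, because
$(\theta z^\kappa,\lambda_\theta)=(z^\kappa,x^m)$ for $\theta\ne0$.

Consider the function
\begin{equation}\label{eq3}
y=z^\kappa v-x^mu-z^\ell u^p\,.
\end{equation}
The element $(\theta,\theta')$ sends it to
$y+z^\kappa\lambda_{\theta'-\theta}$. So the stabilizer of $y$ is $G$, and the
minimal polynomial of $y$ over $\Lambda$ is
\begin{equation}\label{eq4}
f_{e,\kappa,\ell}(x,T,z)=\prod_{\theta\in\F_q}
\left(T-y-z^\kappa\lambda_\theta\right)\ \in\ \Lambda[T]\,.
\end{equation}
It is congruent to $T^q$ modulo $(x,z)$. Thus $R=\Lambda[y]$ is the complete
local ring of the hypersurface $\{f_{e,\kappa,\ell}(x,y,z)=0\}$, and $\OO^G$
is the normalization of $R$.

\begin{lemma}\label{lem3}
Let $f=f_{e,\kappa,\ell}$.
\begin{enumerate}
\item $f(x,y,0)$ is equal to $y^q+x^b$ for $\ell>0$ and to $y^q+x^b+x^p$ for
$\ell=0$.
\item $f(0,0,z)=-z^{q\kappa+1}$. In particular the surface $\{f=0\}$ is smooth
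for $\kappa=0$.
\item If $\kappa\ge b$ and $\ell\ge b-p$, then $f$ is of type $(q,b)$ and
$f'=f_{e+b-1,\ \kappa-b,\ \ell-b+p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The ring $\OO/(z)$ is free over $k[[x]]$, so we can compute in it. There
$z^\kappa\lambda_\theta=0$ and $u^q=x$. One also has $z^{q\kappa}v^q=0$. This
is clear for $\kappa>0$. For $\kappa=0$ one has $e>0$, so $\lambda_\theta=0$
and $v^q=z=0$ in this ring. Hence
$f(x,T,0)=T^q-y^q=T^q+x^b+z^{q\ell}x^p$.

2) The ring $\OO/(x,u)$ is free over $k[[z]]$, and $y=z^\kappa v$ in it. For
$T=0$ the product (\ref{eq4}) becomes
$-z^{q\kappa}\prod(v+\lambda_\theta)=-z^{q\kappa+1}$.

3) Put $(e',\kappa',\ell')=(e+b-1,\,\kappa-b,\,\ell-b+p)$. Then
$$
e'+\kappa'=e+\kappa-1\ge1\,,\qquad
\ell'+pe'+(p-1)\kappa'=\ell+pe+(p-1)\kappa\,.
$$
Therefore the substitution $(x,z,u,v)\mapsto(z^qx,z,zu,v)$ takes each
$\lambda_\theta$ to the corresponding element for the new parameters. It
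defines a homomorphism $\OO_{e,\kappa,\ell}\to\OO_{e',\kappa',\ell'}$. This
homomorphism takes each root $y+z^\kappa\lambda_\theta$ of (\ref{eq4}) to
$z^b$ times the corresponding root. Hence
$f(z^qx,z^bT,z)=z^{qb}f_{e',\kappa',\ell'}(x,T,z)$. Together with 1) this
proves the statement.
\end{proof}

When the parameter $\ell$ reaches zero, the type of the equation changes.

\begin{lemma}\label{lem4}
Let $\ell=0$ and $\kappa=hB$ with $h\ge1$, and put $n'=dh$. There is a
function $w\in R$ such that $y,w,z$ are coordinates on the ambient space and
the following holds for the weights $pn'$, $Bn'$, $1$ of $y$, $w$, $z$.
\begin{enumerate}
\item The hypersurface is given by an equation
$$
w^p\pm y^B-z^{n'pB+1}+(\mbox{terms of weight}>n'pB+1)=0\,.
$$
\item In the ring $R$ one has $x=-y^d+(\mbox{terms of weight}>qn')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=-x^m$, $N_i=(p^i-1)/(p-1)$, and
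$$
L(T)=\sum_{i=1}^r\beta^{N-N_i}\,T^{p^{i-1}},\qquad w=x+L(y)\,.
$$
Since $r\ge2$, the polynomial $L(y)$ has order at least two in $x,y$. So
$y,w,z$ are coordinates. The polynomial $L$ is additive, and the sum
$L(u^p-\beta u)$ telescopes to $u^q-\beta^Nu$. By (\ref{eq3}) one has
$u^p-\beta u=z^\kappa v-y$. Together with (\ref{eq2}) this gives
\begin{equation}\label{eq5}
w=\beta^Nu+L(z^\kappa v)-z^{(e+\kappa)(q-1)}u\,.
\end{equation}

Let $\nu$ be the monomial valuation on $k[[u,v]]$ with $\nu(u)=n'$ and
$\nu(v)=1/q$. We write $\psi_1\approx\psi_2$ if
$\nu(\psi_1-\psi_2)>\nu(\psi_2)+1$. This relation is compatible with products.

By (\ref{eq2}) one has $x\in(u)$ and $z-v^q\in v\cdot(x,z)$. So the initial
term of $z$ is $v^q$ and $\nu(z)=1$. Next, $(q-1)(\kappa-n')>1$ implies
$x\approx u^q$. The inequalities $\kappa+1/q-pn'=h(B-q)+1/q>1$ and $(b-p)n'>1$
imply $y\approx-u^p$. In particular $\beta^Nu\approx\pm u^B$.

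The $i$th summand of $L(z^\kappa v)$ has the value
$$
n'(b-1)(N-N_i)+p^{i-1}\Big(hB+\frac1q\Big)
=n'B+hp^{i-1}(b-p)N_{r-i}+\frac{p^{i-1}}q\,.
$$
This is greater than $n'B+1$ for $i<r$. For $i=r$ the summand is
$(z^\kappa v)^d$ and has the value $n'B+1/p$. The last term in (\ref{eq5}) has
a value at least $hB(q-1)+n'>n'B+1$. Thus
$$
w=\pm u^B+(z^\kappa v)^d+\rho\,,\qquad\nu(\rho)>n'B+1\,.
$$
We raise this equality to the power $p$ and use $q\kappa=n'pB$. This gives,
for a suitable sign,
\begin{equation}\label{eq6}
\nu\big(w^p\pm y^B-z^{n'pB+1}\big)>n'pB+1\,.
\end{equation}

By Lemma~\ref{lem3} one has $R/(y,z)=k[[x]]/(x^p)$, and $w=x$ in this ring.
Hence $1,w,\ldots,w^{p-1}$ generate $R$ as a $k[[y,z]]$-module. The monomials
$y^iw^{i'}z^l$ with $i'<p$ have the distinct initial terms
$\pm u^{pi+Bi'}v^{ql}$. So every element of $R$ has a unique expansion in
these monomials, and its value $\nu$ is the least weight which occurs. The
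expansion of the element in (\ref{eq6}) gives a relation of the form stated in
1). It is monic of degree $p$ in $w$, and $R$ is free of rank $p$ over
$k[[y,z]]$. Therefore it generates the ideal of the hypersurface. The
expansion of $x+y^d$ gives 2).
\end{proof}

\section{Resolution of the quotients}\label{sec4}

{\bf Proof of Theorem~\ref{th1}.}
For $n=j+dh$ take the action of Section~\ref{sec3} with
$$
e=0,\qquad\kappa=jb+hB,\qquad\ell=j(b-p)\,.
$$
It is free outside the origin. We construct germs of hypersurfaces
$X^{(0)}={\rm Spec}\,R$, $X^{(1)},\ldots,X^{(n)}$. The germ $X^{(i)}$ is the
completion of a weighted blow-up of $X^{(i-1)}$ at the origin of the
$z$-chart. The exceptional curve of this blow-up is denoted by $C_i$.

The first $j$ blow-ups are of type $(q,b)$. By Lemma~\ref{lem3}, for $i\le j$
the germ $X^{(i)}$ has the equation
$$
f_{i(b-1),\ (j-i)b+hB,\ (j-i)(b-p)}=0\,.
$$
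The affine part of $C_i$ is $\eta^q+\xi^b=0$ for $i<j$. For $i=j$ it is the
curve of Lemma~\ref{lem2}. If $h=0$, then $j=n$ and the germ $X^{(n)}$ is
smooth by Lemma~\ref{lem3}.

If $h\ge1$, we write the equation of $X^{(j)}$ as in Lemma~\ref{lem4} and make
$n'=dh$ blow-ups of type $(p,B)$. After $i$ of them, a monomial
$y^{i_1}w^{i_2}z^l$ of weight greater than $n'pB+1$ acquires the exponent
$l+i(pi_1+Bi_2-pB)$ at $z$. This is a linear function of $i$ which is
non-negative for $i=0$ and is at least $2$ for $i=n'$. So it is positive for
$1\le i\le n'$. Hence each of these blow-ups is indeed of type $(p,B)$, with
the affine exceptional curve $\eta^p\pm\xi^B=0$. The last germ $X^{(n)}$ has
an equation $\eta^p\pm\xi^B-z+z^2(\ldots)=0$ and is smooth.

In both cases every curve $C_i$ is rational and is singular only at the origin
of the chart. By Lemma~\ref{lem1} and descending induction, all the germs
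$X^{(i)}$ are normal. Therefore $R=\OO^G$, i.e.\ the quotient $X_j=X^{(0)}$ is
a hypersurface. A series of type $(a,c)$ with $a<c$ has the order $a$, since
all its monomials have weight at least $ac$ and $y^a$ is among them. This
proves 1). Lemma~\ref{lem1} also gives 3).

Let us determine the graph. On $X^{(i)}$ the divisor of $z$ is the germ of
$C_i$. By Lemma~\ref{lem1} its strict transform is smooth and meets $C_{i+1}$
transversally at the point $\infty$. In the same way the strict transform of
the curve $\{z=0\}\subset X_j$ meets $C_1$. So after $n$ blow-ups we have a
smooth surface with a chain $C_1,\ldots,C_n$ of rational curves, and $z$ has
the order one along each of them. The only singular curve is $C_n$. Its branch
at the origin has the semigroup $\langle p,B\rangle$; for $h=0$ this is
Lemma~\ref{lem2}.

It remains to resolve this branch. Let $A$ be the part of the divisor of $z$
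supported on the new components. Its multiplicities are $pB$ at the
$(-1)$-vertex and $p$ and $B$ at the two ends. The divisor of $z$ has
intersection number zero with every component. This gives
$C_n\circ C_n=-(pB+1)$ and $C_i\circ C_i=-2$ for $i<n$. The graph is
$\Gamma_n$. Its only $(-1)$-vertex has valency three, so the good resolution
is minimal. This proves 2).

The cycle $nA+\sum_{i=1}^n iC_i$ has intersection number $-1$ with $C_n$ and
$0$ with all the other components. So its coefficients are the numbers
$m_{\sigma\tau}$ for $E_\sigma=C_n$. They are equal to $npB$ at the vertex of
valency three and to $np$, $nB$ and $1$ at the ends. This gives the formula
for $Z_{C_n}$.

Let $v_n$ be the valuation of $C_n$; one has $v_n(z)=1$. Note that
$\mu=jb+pdh$. The functions $x/z^{qn}$ and $y/z^\mu$ are regular along the
affine part of $C_n$. For $h=0$ they restrict to $\xi$ and $\eta$. For $h\ge1$
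they restrict to $-\xi^d$ and $\xi$, by Lemma~\ref{lem4}. In both cases the
restrictions of the monomials $(x/z^{qn})^i(y/z^\mu)^{i'}$ with $i'\le1$ have
distinct pole orders at $\infty$ and so are linearly independent. Hence the
value of $v_n$ on a function $\psi_0(x,z)+\psi_1(x,z)y$ is the least weight of
its monomials for the weights $qn$, $\mu$, $1$ of $x$, $y$, $z$. Every element
of $R$ has this form modulo $y^2$, and $v_n\ge2\mu$ on the ideal $(y^2)$. This
gives the congruence in 4).

Finally, the numbers in 3) are pairwise different by (\ref{eq1}). The series
$(1-t)(1-t^{qn})P_{C_n}(t)-1$ has the order $\mu=pn+j(b-p)$, which determines
$j$. For $Z_{C_n}$ in place of $P_{C_n}$ this order is $pn$. $\Box$

\begin{remarks}
{\bf 1.} The proof of Lemma~\ref{lem1} is valid in any characteristic. Applied
$n$ times, it shows that the complex Brieskorn singularity with the graph
$\Gamma_n$ has $p_g=n\,s(p,B)$. This is the value prescribed by the Casson
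invariant conjecture \cite{NW}. The genus of $X_j$ is smaller than this value
by $jg(N-1)(b-p)/6$.

\noindent{\bf 2.} The actions are free outside the origin. So all the
singularities $X_j$ have the same local \'etale fundamental group $G$.
\end{remarks}

\section{Examples}\label{sec5}

{\bf 1.} Let $p=2$, $r=2$, $m=1$ and $n=2$. Then $G=(\Z/2)^2$, $q=4$, $b=5$
and $B=13$. The graph $\Gamma_2$ is that of $\Sigma(2,13,53)$
(Figure~\ref{fig1}).

\begin{figure}[h]
$$
\unitlength=1.00mm
\begin{picture}(110,34)(0,0)
\thicklines
\put(5,27){\line(1,0){98}}
\multiput(5,27)(14,0){8}{\circle*{2}}
\put(89,27){\line(0,-1){24}}
\put(89,15){\circle*{2}}
\put(89,3){\circle*{2}}
\multiput(1,30)(14,0){5}{$-2$}
\put(71,30){$-3$}
\put(85,30){$-1$}
\put(99,30){$-2$}
\put(92,14){$-27$}
\put(92,2){$-2$}
\put(80,14){$C_2$}
\put(80,2){$C_1$}
\end{picture}
$$
\caption{Example 1.}
\label{fig1}
\end{figure}

There are two actions. For $j=0$ one has $(\kappa,\ell)=(13,0)$. The quotient
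has the multiplicity $2$ and $p_g=72$, and
$$
P_{C_2}(t)=1+t+t^2+t^3+2t^4+\ldots\ .
$$
For $j=2$ one has $(\kappa,\ell)=(10,6)$. The quotient has the multiplicity
$4$ and $p_g=60$, and
$$
P_{C_2}(t)=1+t+\ldots+t^7+2t^8+\ldots\ .
$$

\medskip
{\bf 2.} The equality $P_\sigma=Z_\sigma$ fails for the cyclic group $\Z/p$ as
well. In this example put $b=pm+1$, choose distinct $c_1,\ldots,c_m\in k$, and
let $\alpha=z^b$, $\beta=\prod(x-c_iz^p)$. Consider the moderately ramified
action \cite{LS1}
$$
u\mapsto u+\alpha,\quad v\mapsto v+\beta,\qquad\mbox{where}\quad
x=u^p-\alpha^{p-1}u,\quad z=v^p-\beta^{p-1}v\,.
$$
The invariant $y=\alpha v-\beta u$ satisfies the equation
$$
f=y^p-(\alpha\beta)^{p-1}y+\beta^px-\alpha^pz=0\,.
$$
It is of type $(p,b)$. With $\psi(\xi)=\prod(\xi-c_i)$ one has
$f'\equiv\eta^p+\xi\psi(\xi)^p-z$ modulo $z^2$. So $\widetilde X$ is smooth,
the surface $\{f=0\}$ is normal, and it is the quotient.

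The curve $C$ has the parametrization $\xi=s^p$, $\eta=-s\psi(s^p)$. It has
$m$ cusps, at the points $s_i=c_i^{1/p}$. The functions $\xi-c_i$ and
$\eta+s_i\psi(\xi)$ have the orders $p$ and $p+1$ there. Since $C\circ C=-1$
on $\widetilde X$, the graph is again a unimodular tree of rational curves,
and the numbers $m_{\sigma\tau}$ for $E_\sigma=C$ are the multiplicities of
$z$. One gets
$$
P_C(t)=\frac{1-t^{pb}}{(1-t)(1-t^p)(1-t^b)}\,,\qquad
Z_C(t)=\frac{(1-t)^{m-2}\,(1-t^{p(p+1)})^m}{(1-t^p)^m\,(1-t^{p+1})^m}\,.
$$
The coefficients of $t$ are $1$ and $2-m$. They differ for $m\ge2$.

\section{Filtrations defined by invariant curves}\label{sec6}

We return to the singularities $X_j$ of Theorem~\ref{th1}. The function $z$
defines a $G$-invariant curve in the plane. Let $D_j=\{z=0\}\subset X_j$ be
its image. By Lemma~\ref{lem3} this is a reduced irreducible curve germ. The
order of a function on the normalization of $D_j$ defines a filtration on
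$\OO^G$. Let $P_{D_j}(t)$ be its Poincar\'e series. Let
${\stackrel{\circ}{E}}_\tau$ be ${\stackrel{\bullet}{E}}_\tau$ without its
intersection with the strict transform of $D_j$, and put
$$
Z_{D_j}(t)=\prod_\tau
\left(1-t^{v_\tau(z)}\right)^{-\chi({\stackrel{\circ}{E}}_\tau)}\,.
$$
Over $\C$ this product is A'Campo's expression for the monodromy zeta function
of $z$.

\begin{theorem}\label{th2}
For a fixed $n$ all the pairs $(X_j,D_j)$ have the same embedded resolution
graph, namely $\Gamma_n$ with an arrow at $C_1$, and
$$
Z_{D_j}(t)=\frac{1-t^{pB}}{(1-t^p)(1-t^B)}\,.
$$
One has $P_{D_j}=Z_{D_j}$ for $j=0$, whereas for $j\ge1$
$$
P_{D_j}(t)=\frac{1-t^{qb}}{(1-t^q)(1-t^b)}\ \ne\ Z_{D_j}(t)\,.
$$
\end{theorem}

\begin{proof}
The graph and the multiplicities of $z$ were found in Section~\ref{sec4}. The
Euler characteristic of ${\stackrel{\circ}{E}}_\tau$ is non-zero only for the
vertex of valency three and for the two ends without the arrow. The
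multiplicities there are $pB$, $p$ and $B$. This gives $Z_{D_j}$.

The series $P_{D_j}$ is the generating series of the semigroup of the branch
$D_j$. By Lemma~\ref{lem3} this branch is $y^q+x^b=0$ for $j\ge1$ and
$y^q+x^b+x^p=0$ for $j=0$. Its semigroup is $\langle q,b\rangle$ in the first
case and, by Lemma~\ref{lem2}, $\langle p,B\rangle$ in the second one.
\end{proof}

\end{document}
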